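\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\id}{id}

\title{Calabi-Yau algebras and the noetherian condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reyes and Rogalski asked whether a Calabi-Yau algebra of dimension at most two, not assumed to be graded, must be noetherian if it has finite Gelfand-Kirillov dimension. We show that the answer is no: Bavula's Jacobian algebra is a finitely presented Calabi-Yau algebra of dimension two, with cubic growth, that is noetherian on neither side. We also show that for finitely generated algebras the answer is yes in dimension one, and yes for domains in dimension two. In dimension one no growth hypothesis is needed: every finitely generated twisted Calabi-Yau algebra is a finite product of hereditary orders on affine curves. The positive results come from a linear version of the minimal cuts used to study ends of groups.
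\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Ginzburg's Calabi-Yau algebras \cite{Ginz} come in very different sizes, even in dimension two. The polynomial ring in two variables and the Weyl algebra are noetherian and grow polynomially. The group algebra of a closed orientable surface of genus at least two is not noetherian and grows exponentially. For graded algebras, growth and the noetherian condition are known to divide the examples in the same way. Zhang \cite{Zhang} proved this for connected graded regular algebras of dimension two. Reyes and Rogalski (\cite{RR1} Theorem 6.6, using \cite{RR2}) then proved that a locally finite graded twisted Calabi-Yau algebra of dimension two is noetherian exactly when it has finite Gelfand-Kirillov dimension. They also classified twisted Calabi-Yau algebras of dimension zero, and locally finite graded ones of dimension one.
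\smallbreak
Their arguments in positive dimension use minimal graded resolutions and Hilbert series, and they ask (\cite{RR1} Question 6.8) whether the grading is really needed. That is, if $A$ is a Calabi-Yau algebra of dimension at most two with finite Gelfand-Kirillov dimension, must $A$ be noetherian?
\smallbreak
We answer this question in the negative (Theorem \ref{counter}). The counterexample is obtained from the Weyl algebra in characteristic zero by adjoining an inverse to the operator $\frac{d}{dt}\circ t$. This algebra is not new. It is the first Jacobian algebra of Bavula \cite{Bav}, who computed its growth and observed that it is not noetherian. What we add is that it is Calabi-Yau, which follows quickly once it is recognised as a universal localization.
\smallbreak
The larger part of the paper is about how much of the graded picture survives for finitely generated algebras. In dimension one all of it does. We prove that a finitely generated twisted Calabi-Yau algebra of dimension one is automatically noetherian of linear growth (Theorem \ref{dimone}), which leads to a structure theorem for such algebras (Corollary \ref{classify}). In dimension two we prove that a finitely generated nonsingular twisted Calabi-Yau algebra is noetherian exactly when it has finite uniform dimension (Theorem \ref{dimtwo}). In particular the question has a positive answer for finitely generated domains, even if we assume only subexponential growth (Corollary \ref{domains}).
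\smallbreak
For these results we need a substitute for the multiplicity of a graded module. We use Calabi-Yau duality to attach to each module of codimension $d-1$ a larger module, which plays the part of its sections near infinity. We then measure how close a lattice in that module can come to being a submodule. The ingredients have well known relatives. Lattices are used as in Tate's treatment of residues \cite{Tate}, and the larger module is akin to Efimov's formal punctured neighborhood of infinity \cite{Efi}. Minimising a boundary is the method of Bergman \cite{Ber} and Dunwoody \cite{Dun} for ends of groups, and linear forms of it appear in work on Kneser's theorem for field extensions \cite{BSZ}.

\subsection{Structure of the paper}
Section 2 fixes notation and records the form of Calabi-Yau duality that we use.
\smallbreak
Section 3 is linear algebra. We define the width of a class in first Hochschild cohomology, and prove the inequality that governs it.
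\smallbreak
In Section 4 we attach a width to each module of codimension $d-1$ over a twisted Calabi-Yau algebra of dimension $d$, and show that it bounds the length of filtrations.
\smallbreak
Section 5 concerns the localization of the Weyl algebra. It is independent of Sections 3 and 4, so a reader who wants only the counterexample can go straight there.
\smallbreak
The main results are proved in Section 6, and Section 7 lists some things that we have not been able to decide.

\section{Definitions and notation}

\subsection{Standing conventions}
We work over a field $k$, which is arbitrary except where we say otherwise. Algebras are associative, unital and nonzero, and modules are left modules unless stated otherwise. We write $\otimes$ for $\otimes_k$, and $X^*$ for $\Hom_k(X,k)$. The dual of a right module is a left module, and vice versa. Bimodules are modules over $A^e=A\otimes A^{\op}$. The Hochschild cohomology of a bimodule $X$ is $\Ho^i(A,X)=\Ext^i_{A^e}(A,X)$, so that $\Ho^1(A,X)$ is the space of derivations $A\rightarrow X$ modulo the inner derivations $a\mapsto at-ta$.
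\medbreak
A \textit{generating subspace} of a finitely generated algebra $A$ is a finite-dimensional subspace $V$ that contains $1$ and generates $A$. The growth of $A$ is that of the function $n\mapsto\dim V^n$, and
\[
\GK A=\limsup_{n\rightarrow\infty}\log_n\dim V^n.
\]

We will use a few standard notions from ring theory, all of which can be found in \cite{Lam}. A submodule is \textit{essential} if it meets every nonzero submodule nontrivially. A module has \textit{finite uniform dimension} if it contains no infinite direct sum of nonzero submodules. This property passes to submodules and to finite direct sums, and a module with this property has a finitely generated essential submodule. The algebra $A$ is \textit{left nonsingular} if no nonzero element has essential left annihilator. In that case, if $K_0$ is an essential submodule of $K$, every homomorphism from $K/K_0$ to a free module is zero. Domains and semiprime left Goldie rings are left nonsingular.

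\subsection{Calabi-Yau duality}
We give $A\otimes A$ its outer bimodule structure. The inner structure $a\ast(p\otimes q)\ast b=pb\otimes aq$ then makes each $\Ho^i(A,A\otimes A)$ into a bimodule.

\begin{defn}
An algebra $A$ is twisted Calabi-Yau of dimension $d$ if it has a finite resolution by finitely generated projective bimodules, $\Ho^i(A,A\otimes A)=0$ for $i\neq d$, and $U:=\Ho^d(A,A\otimes A)$ is an invertible bimodule. It is Calabi-Yau if moreover $U\cong A$.
\end{defn}

This is the definition in \cite{RR1}. The further symmetry required in \cite{Ginz} is automatic, by \cite{VdB15} Proposition C.1. The condition is unchanged on replacing $A$ with $A^{\op}$. The next statement is a case of Van den Bergh's duality \cite{VdB98}.

\begin{prop}
\label{duality}
Let $A$ be twisted Calabi-Yau of dimension $d$. Then $A$ has global dimension at most $d$, and there are isomorphisms
\begin{equation}
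\label{vdb}
\Ho^i(A,M\otimes N)\cong\Tor^A_{d-i}(N\otimes_AU,M)\cong\Tor^A_{d-i}(N,U\otimes_AM),
\end{equation}
natural in the left module $M$ and the right module $N$.
\end{prop}

\begin{proof}
Let $P$ be a finite resolution of $A$ by finitely generated projective bimodules. Then $P^{\vee}=\Hom_{A^e}(P,A\otimes A)$ is a bounded complex of projective bimodules quasi-isomorphic to $U[-d]$, and $\Hom_{A^e}(P,X)\cong P^{\vee}\otimes_{A^e}X$ for every bimodule $X$. So $\Ho^i(A,X)=0$ for $i>d$. Taking $X=\Hom_k(M,M')$ gives the first claim. Taking $X=M\otimes N$ gives the complex $N\otimes_AP^{\vee}\otimes_AM$, and (\ref{vdb}) follows because $U$ is projective on each side.
\end{proof}

We will always regard $M\otimes N$ as a sub-bimodule of $\Hom_k(N^*,M)$, via $(m\otimes n)(\varphi)=\varphi(n)m$. Its elements have finite rank. The bimodule of all maps of finite rank is $M\otimes N^{**}$.

\subsection{Finite-dimensional submodules}
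In this subsection $A$ is twisted Calabi-Yau of dimension $d\geq1$. For a left or right module $M$, let $\Gamma M$ be the sum of its finite-dimensional submodules. A finite-dimensional module $S$ is finitely presented, since it is resolved by $P\otimes_AS$, and the same holds on the right.

\begin{lem}
\label{gamma}
Let $M$ be a left module and $N$ a right module.
\begin{enumerate}
\item $\Gamma M=0$ if and only if $M$ has flat dimension at most $d-1$. In particular $\Gamma A=0$.
\item $\Gamma(M/\Gamma M)=0$.
\item If $N\otimes_AU$ has flat dimension at most $d-1$, then $N^*$ has no nonzero finite-dimensional quotient module.
\item The map $\Ho^1(A,M\otimes N)\rightarrow\Ho^1(A,M\otimes N^{**})$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{vdb}) and the invertibility of $U$, the module $M$ has flat dimension at most $d-1$ if and only if $\Ho^0(A,M\otimes N')=0$ for all right modules $N'$. A nonzero element of this space is an $A$-linear map $N'^*\rightarrow M$ of finite rank, and its image lies in $\Gamma M$. Conversely, the inclusion of a nonzero finite-dimensional submodule $S$ is a nonzero element of $\Ho^0(A,M\otimes S^*)$.
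\smallbreak
(2) Suppose that $Am/(Am\cap\Gamma M)$ is finite-dimensional. It is then finitely presented, so $Am\cap\Gamma M$ is finitely generated, and hence finite-dimensional. Thus $m\in\Gamma M$.
\smallbreak
(3) By (\ref{vdb}) we have $\Ho^0(A,M'\otimes N)=0$ for all $M'$. A nonzero finite-dimensional submodule $T\subset N$ would give a nonzero element of $\Ho^0(A,T^*\otimes N)$, so $\Gamma N=0$. If $S$ is a finite-dimensional left module, then $S^*$ is finitely presented, and so
\[
\Hom_A(N^*,S)\cong(S^*\otimes_AN^*)^*\cong\Hom_{A^{\op}}(S^*,N)^{**}=0.
\]

(4) By (\ref{vdb}), the dual of this map is obtained by applying $\Ext_A^{d-1}(U\otimes_AM,-)$ to the restriction map $N^{***}\rightarrow N^*$, which is a split surjection of modules.
\end{proof}

\begin{rem}
Part (1) is the counterpart for algebras of the homological form of Strebel's theorem \cite{Str} on subgroups of infinite index in Poincar\'e duality groups.
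\end{rem}

\section{Lattices and their boundaries}

In this section $A$ is any finitely generated algebra, with a fixed generating subspace $V$.

\subsection{Boundaries}
For a vector subspace $L$ of a module $R$ we define
\[
\partial L:=\dim(VL/L).
\]
Thus $\partial L=0$ exactly when $L$ is a submodule.

\begin{lem}
\label{ineq}
Let $0\rightarrow R'\rightarrow R\rightarrow R''\rightarrow0$ be an exact sequence of modules, and let $L\subset R$ be a subspace. Put $L'=L\cap R'$, and let $L''$ be the image of $L$ in $R''$. Then
\[
\partial L'+\partial L''\leq\partial L.
\]
\end{lem}

\begin{proof}
The image of $VL$ in $R''$ is $VL''$, so there is an exact sequence
\[
0\rightarrow(VL\cap R')/L'\rightarrow VL/L\rightarrow VL''/L''\rightarrow0.
\]
The first term contains $VL'/L'$.
\end{proof}

\subsection{The width of a cohomology class}
Let $M$ be a left module, $N$ a right module, and $\theta:A\rightarrow M\otimes N$ a derivation. We define $R(\theta)$ to be the vector space $M\oplus N^*$ with the action
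\[
a\cdot(m,\varphi)=(am+\theta(a)(\varphi),\,a\varphi).
\]
The Leibniz rule says that this is a module. It is an extension of $N^*$ by $M$.
\smallbreak
Two subspaces of a vector space are \textit{commensurable} if their intersection has finite codimension in both. This is an equivalence relation. It is preserved by taking images under a linear map, and by intersecting with a fixed subspace.

\begin{defn}
A lattice in $R(\theta)$ is a subspace commensurable with the subspace $N^*$.
\end{defn}

Each $\theta(v)$ has finite rank, so $\partial N^*$ is finite. It follows that $\partial L$ is finite for every lattice $L$. Suppose that $\theta_2(a)=\theta_1(a)+at-ta$ for some $t\in M\otimes N$. Then $(m,\varphi)\mapsto(m+t(\varphi),\varphi)$ is an isomorphism of modules $R(\theta_2)\rightarrow R(\theta_1)$, and it matches up their lattices because $t$ has finite rank. So we may make the following definition.

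\begin{defn}
The width of the class $[\theta]\in\Ho^1(A,M\otimes N)$ is the least value of $\partial L$, as $L$ ranges over the lattices in $R(\theta)$. A lattice attaining this value is called minimal.
\end{defn}

\begin{examp}
Let $A=k[x]$, let $V$ be spanned by $1$ and $x$, let $M=N=A$, and let $\theta(x)=1\otimes1$. Then $R(\theta)$ is the module of Laurent series $k((x^{-1}))$, with $N^*=x^{-1}k[[x^{-1}]]$. The width is $1$, and each $x^nk[[x^{-1}]]$ is a minimal lattice.
\end{examp}

We call a module endomorphism $\rho$ of $R(\theta)$ \textit{bounded} if $(N^*+\rho N^*)/N^*$ is finite-dimensional.

\begin{lem}
\label{uncross}
If $L$ and $L'$ are minimal lattices and $\rho$ is a bounded endomorphism, then $L'+\rho L$ is a minimal lattice.
\end{lem}

\begin{proof}
Write $R=R(\theta)$, $L^+=L'+\rho L$ and $L^-=L\cap\rho^{-1}L'$. Since $\rho$ is bounded, $L/L^-\cong L^+/L'$ is finite-dimensional, so $L^+$ and $L^-$ are lattices. Consider the exact sequence
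\[
0\rightarrow R\rightarrow R\oplus R\rightarrow R\rightarrow0
\]
with maps $r\mapsto(r,-\rho r)$ and $(r,r')\mapsto\rho r+r'$. The subspace $L\oplus L'$ has preimage $L^-$ and image $L^+$. Lemma \ref{ineq} gives $\partial L^-+\partial L^+\leq\partial L+\partial L'$. The right hand side is twice the width, and each term on the left is at least the width.
\end{proof}

\section{Curve modules}

In this section $A$ is a finitely generated twisted Calabi-Yau algebra of dimension $d\geq1$, again with a fixed generating subspace $V$.

\subsection{The canonical class of a curve module}

\begin{defn}
A curve module is a module $M$ that has a resolution of length at most $d-1$ by finitely generated projective modules, and satisfies $\Ext^i_A(M,A)=0$ for $i<d-1$.
\end{defn}

\begin{examp}
If $A$ is the coordinate ring of a smooth affine variety of dimension $d$, the nonzero curve modules are the Cohen-Macaulay modules of pure dimension one. If $d=1$, the curve modules are the finitely generated projective modules.
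\end{examp}

An extension of two curve modules is a curve module. For a curve module $M$ we define a right module
\[
M^{\dagger}:=\Ext_A^{d-1}(M,A)\otimes_AU^{-1}.
\]
Since $\Ext^i_A(-,A)$ vanishes on curve modules for $i\neq d-1$, the contravariant functor $(-)^{\dagger}$ takes short exact sequences of curve modules to short exact sequences.

\begin{prop}
\label{represent}
Let $M$ be a curve module. Then $M^{\dagger}\otimes_AU$ has projective dimension at most $d-1$, and there is an isomorphism
\begin{equation}
\label{homs}
\Hom_A(M,X)\cong\Ho^1(A,X\otimes M^{\dagger}),
\end{equation}
natural in the curve module $M$ and the arbitrary module $X$.
\end{prop}

\begin{proof}
Let $Q$ be a resolution of $M$ as in the definition. Then $\Hom_A(Q,A)$, shifted by $d-1$, is a projective resolution of $\Ext_A^{d-1}(M,A)\cong M^{\dagger}\otimes_AU$. Since $\Hom_A(Q,A)\otimes_AX\cong\Hom_A(Q,X)$, we have
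\[
\Tor^A_{d-1}(M^{\dagger}\otimes_AU,X)\cong\Hom_A(M,X),
\]
naturally in both variables. Now apply (\ref{vdb}) with $i=1$.
\end{proof}

\begin{defn}
The canonical class of a curve module $M$ is the class $\xi_M\in\Ho^1(A,M\otimes M^{\dagger})$ corresponding to $\id_M$ under (\ref{homs}). We write $c(M)$ for its width.
\end{defn}

\begin{prop}
\label{generate}
Let $M$ be a curve module, and let $\theta$ represent $\xi_M$. Then every lattice generates $R(\theta)$ as a module. If $M\neq0$ then $c(M)\geq1$.
\end{prop}

\begin{proof}
Put $N=M^{\dagger}$ and $R=R(\theta)$, and let $L$ be a lattice. Let $\pi:R\rightarrow X:=R/AL$ be the quotient map, and write $q$ and $t$ for its restrictions to $M$ and to $N^*$. The linear map $t$ has finite rank, since it vanishes on $L\cap N^*$. So $X/q(M)$ is a finite-dimensional quotient of the module $R/M\cong N^*$. By Proposition \ref{represent} and Lemma \ref{gamma}(3) it is zero, that is, $q$ is surjective.
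\smallbreak
Applying the $A$-linear map $\pi$ to $a\cdot(0,\varphi)$, we find that
\[
q\circ\theta(a)=at-ta.
\]
So the derivation $(q\otimes1)\theta$ becomes inner when regarded as taking values in $X\otimes N^{**}$. By Lemma \ref{gamma}(4), its class in $\Ho^1(A,X\otimes N)$ is zero. By naturality this class corresponds to $q$ under (\ref{homs}). Hence $q=0$, and so $X=0$.
\smallbreak
If $c(M)=0$, some lattice is a submodule, and therefore equals $R$. Then $M$ is finite-dimensional. But $\Gamma M=0$ by Lemma \ref{gamma}(1), so $M=0$.
\end{proof}

\subsection{A bound on filtrations}

\begin{prop}
\label{super}
If
\[
0\longrightarrow M'\xrightarrow{\ i\ }M\xrightarrow{\ p\ }M''\longrightarrow0
\]
is an exact sequence of curve modules, then $c(M')+c(M'')\leq c(M)$.
\end{prop}

\begin{proof}
Applying $(-)^{\dagger}$ gives an exact sequence, which we write as
\[
0\longrightarrow N''\xrightarrow{\ p^{\dagger}\ }N\xrightarrow{\ i^{\dagger}\ }N'\longrightarrow0.
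\]
Let $\theta$ represent $\xi_M$. The class of $(p\otimes i^{\dagger})\theta$ in $\Ho^1(A,M''\otimes N')$ corresponds under (\ref{homs}) to $p\circ i=0$, so this derivation is inner. Since $p\otimes i^{\dagger}$ is surjective, we may alter $\theta$ by an inner derivation and assume that $(p\otimes i^{\dagger})\theta=0$.
\smallbreak
It follows that $\theta':=(1\otimes i^{\dagger})\theta$ takes values in $M'\otimes N'$, and that $\theta'':=(p\otimes1)\theta$ takes values in $M''\otimes N''$. Let $f\in\End_A(M')$ and $g\in\End_A(M'')$ correspond to their classes. Naturality of (\ref{homs}) gives $i\circ f=i$ and $g\circ p=p$. So $f$ and $g$ are identity maps, and $\theta'$ and $\theta''$ represent $\xi_{M'}$ and $\xi_{M''}$.
\smallbreak
Identify $N'^*$ with the annihilator of $N''$ in $N^*$. For $\varphi\in N'^*$ we have $\theta(a)(\varphi)=\theta'(a)(\varphi)\in M'$, and for $\varphi\in N^*$ we have $p(\theta(a)(\varphi))=\theta''(a)(\varphi|_{N''})$. So the evident maps form an exact sequence of modules
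\[
0\rightarrow R(\theta')\rightarrow R(\theta)\rightarrow R(\theta'')\rightarrow0.
\]
The lattice $N^*$ meets $R(\theta')$ in $N'^*$ and has image $N''^*$. Therefore any lattice in $R(\theta)$ meets $R(\theta')$ in a lattice, and has a lattice as its image in $R(\theta'')$. Now apply Lemma \ref{ineq} to a minimal lattice in $R(\theta)$.
\end{proof}

\begin{thm}
\label{length}
Let $0=M_0\subset M_1\subset\cdots\subset M_n=M$ be a filtration whose successive quotients are nonzero curve modules. Then $n\leq c(M)$.
\end{thm}

\begin{proof}
Each $M_j$ is a curve module, and $c(M_j)\geq c(M_{j-1})+1$ by Propositions \ref{super} and \ref{generate}.
\end{proof}

\subsection{Lifting endomorphisms}
The next lemma is needed only for the growth estimate in dimension one.

\begin{lem}
\label{lift}
Let $M$ be a curve module, and let $\theta$ represent $\xi_M$. Then every $f\in\End_A(M)$ extends to a bounded endomorphism of $R(\theta)$.
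\end{lem}

\begin{proof}
Put $N=M^{\dagger}$, and let $g$ be the endomorphism of $N^*$ dual to $f^{\dagger}$. The derivations $(f\otimes1)\theta$ and $(1\otimes f^{\dagger})\theta$ both correspond to $f$ under (\ref{homs}). So there is a $t\in M\otimes N$ such that
\[
f\circ\theta(a)-\theta(a)\circ g=at-ta
\]
for all $a$. This identity says that $\rho(m,\varphi):=(f(m)+t(\varphi),g(\varphi))$ is $A$-linear, and $\rho$ is bounded because $t$ has finite rank.
\end{proof}

\section{A localization of the Weyl algebra}

Throughout this section $k$ has characteristic zero. Let $W=k\langle x,y\rangle/(yx-xy-1)$ be the Weyl algebra, and put $h=yx$. We define
\[
J:=k\langle x,y,w\rangle/(yx-xy-1,\ wyx-1,\ yxw-1),
\]
the algebra obtained from $W$ by freely adjoining an inverse $w$ of $h$. A $J$-module is the same thing as a $W$-module on which $h$ acts bijectively, and a $W$-linear map between $J$-modules is $J$-linear.

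\begin{examp}
\label{polys}
Let $W$ act on $k[t]$, with $x$ acting as multiplication by $t$ and $y$ as $d/dt$. Then $h\cdot t^s=(s+1)t^s$, so $k[t]$ is a $J$-module. It is simple, since it is simple over $W$. The image of $J$ in $\End_k(k[t])$ is, by definition, the Jacobian algebra $\mathbb{A}_1$ of \cite{Bav}.
\end{examp}

\subsection{The Calabi-Yau property}
The following lemma is a special case of results of Bergman and Dicks \cite{BD} on universal localizations of hereditary rings.

\begin{lem}
\label{stflat}
Multiplication $J\otimes_WJ\rightarrow J$ is an isomorphism, and $\Tor_i^W(J,J)=0$ for $i>0$.
\end{lem}

\begin{proof}
In $J\otimes_WJ$ we have $aw\otimes b=aw\otimes hwb=a\otimes wb$. So every element of $J$ can be moved across the tensor sign, which proves the first claim.
\smallbreak
The dual of $\Tor_1^W(J,J)$ is $\Ext^1_W(J,J^*)$. In an extension of $W$-modules $0\rightarrow J^*\rightarrow E\rightarrow J\rightarrow0$, the element $h$ acts bijectively on both ends, and hence on $E$. So this is an extension of $J$-modules, and it splits because $J$ is free. Finally, $W$ has global dimension one \cite{Rin}, so the higher $\Tor$ groups vanish.
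\end{proof}

Keller \cite{Kel} observed that localizations of this kind preserve the Calabi-Yau property. In our case one can see this directly.

\begin{prop}
\label{JCY}
The algebra $J$ is Calabi-Yau of dimension two.
\end{prop}

\begin{proof}
For $B=W$ or $B=J$, let $K(B)$ be the complex of free $B$-bimodules with one generator $\epsilon_0$ in homological degree $0$, two generators $\epsilon_x,\epsilon_y$ in degree $1$, one generator $\epsilon_2$ in degree $2$, and differential
\[
\epsilon_x\mapsto[x,\epsilon_0],\qquad\epsilon_y\mapsto[y,\epsilon_0],\qquad\epsilon_2\mapsto[x,\epsilon_y]-[y,\epsilon_x].
\]
The differential squares to zero because $[x,y]$ is a scalar. Filter $W$ by total degree in $x$ and $y$. The associated graded complex of $K(W)$ is the Koszul bimodule resolution of $k[x,y]$, so $K(W)$ resolves $W$. Therefore $K(W)\otimes_WJ$ is a free resolution of the left $W$-module $J$, and
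\[
K(J)=J\otimes_WK(W)\otimes_WJ
\]
has homology $\Tor^W_*(J,J)$. By Lemma \ref{stflat}, $K(J)$ is a free bimodule resolution of $J$.
\smallbreak
The complex $\Hom_{J^e}(K(J),J\otimes J)$ is free, for the inner bimodule structure, on the dual generators $\epsilon_0^{\vee},\epsilon_x^{\vee},\epsilon_y^{\vee},\epsilon_2^{\vee}$. The outer commutator of an element with $1\otimes1$ is the negative of its inner commutator, so the differential is
\[
\epsilon_0^{\vee}\mapsto-[x,\epsilon_x^{\vee}]-[y,\epsilon_y^{\vee}],\qquad\epsilon_x^{\vee}\mapsto[y,\epsilon_2^{\vee}],\qquad\epsilon_y^{\vee}\mapsto-[x,\epsilon_2^{\vee}].
\]
Sending $\epsilon_0,\epsilon_x,\epsilon_y,\epsilon_2$ to $\epsilon_2^{\vee},-\epsilon_y^{\vee},\epsilon_x^{\vee},-\epsilon_0^{\vee}$ identifies $K(J)$ with this complex, up to a shift by two. So its cohomology is $J$, placed in degree two.
\end{proof}

\subsection{Growth}
We next compute the growth of $J$ and identify $J$ with $\mathbb{A}_1$. The Gelfand-Kirillov dimension of $\mathbb{A}_1$ is found in \cite{Bav}, but we work from the presentation, since that is what Proposition \ref{JCY} uses.
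\smallbreak
In $W$ we have $xy=h-1$, $hx=x(h+1)$ and $yh=(h+1)y$. If $h+m$ is invertible in $J$, these identities show that $wy(h+m)^{-1}x$ is a two-sided inverse of $h+m+1$. So $h+m$ is invertible for all integers $m\geq0$, and there is a homomorphism to $J$ from
\[
D:=k[h][(h+m)^{-1}:m\geq0]\subset k(h).
\]
We use the same symbol for an element of $D$ and its image in $J$. Let $\sigma$ be the endomorphism of $D$ with $\sigma(h)=h+1$. Then $fx=x\sigma(f)$ and $yf=\sigma(f)y$ for all $f\in D$. By induction $x^sy^s$ equals $p_s:=(h-1)\cdots(h-s)$, and so
\begin{equation}
\label{reduce}
x^s\sigma^s(g)y^s=gp_s\qquad\text{for all }g\in D.
\end{equation}
Let $V$ be the span of $1,x,y,w$. Let $D_n\subset D$ be spanned by the polynomials of degree at most $2n$, together with the $(h+m)^{-a}$ for $0\leq m\leq n$ and $1\leq a\leq n$.

\begin{lem}
\label{span}
The space $V^n$ lies in the span of the spaces $x^iD_n$ and $D_ny^i$ for $0\leq i\leq n$, and the elements $x^iw^ay^j$ for $1\leq i,j,a\leq n$.
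\end{lem}

\begin{proof}
Every word of length at most $n$ in $x,y,w$ can be written as $x^ify^j$, where $i,j\leq n$ and $f$ is a product of at most $n$ factors $(h+m)^{\pm1}$ with $0\leq m\leq n$. This follows by induction on $n$ from the formulas
\[
w\cdot x^if=x^i(h+i)^{-1}f,\qquad y\cdot x^if=x^{i-1}(h+i-1)f\quad(i\geq1),\qquad y\cdot f=\sigma(f)y.
\]
By partial fractions, it is enough to treat $x^ify^j$ when $f$ is a polynomial of degree at most $n$, or $f=(h+m)^{-a}$ with $0\leq m\leq n$ and $1\leq a\leq n$. Put $r=\min(i,j)$.
\smallbreak
If $f$ is a polynomial, or if $m\geq r$, then $f=\sigma^r(g)$ with $g\in D$. By (\ref{reduce}) we have $x^ify^j=x^{i-r}gp_ry^{j-r}$. Here $gp_r\in D_n$, and one of the two exponents is zero.
\smallbreak
If $m<r$, then (\ref{reduce}) gives $x^ify^j=x^{i-m}w^ap_my^{j-m}$, with both exponents positive. Now $w^ap_m$ is a linear combination of $w,\ldots,w^a$ and a polynomial of degree at most $n$, and we have already dealt with polynomials.
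\end{proof}

\begin{prop}
\label{Jgrowth}
The algebra $J$ has cubic growth. In particular $\GK J=3$.
\end{prop}

\begin{proof}
Since $\dim D_n=O(n^2)$, Lemma \ref{span} gives $\dim V^n=O(n^3)$. In the other direction, $wyx=1$ implies that
\[
x^i(h+m)^{-a}=x^i(wy)^mw^ax^m.
\]
For $1\leq i,m,a\leq n$ these elements lie in $V^{5n}$. They act on $k[t]$ by $t^s\mapsto(s+1+m)^{-a}t^{s+i}$, so they are linearly independent. Thus $\dim V^{5n}\geq n^3$.
\end{proof}

\begin{prop}
\label{faithful}
The $J$-module $k[t]$ is faithful. So $J\cong\mathbb{A}_1$, and $J$ is primitive.
\end{prop}

\begin{proof}
Give $J$ the $\mathbb{Z}$-grading in which $x,y,w$ have degrees $1,-1,0$. Then $k[t]$ is a graded module, so its annihilator is spanned by homogeneous elements. By Lemma \ref{span}, a homogeneous element has the form $x^iz$ or $zy^i$, where
\[
z=g+\sum_{j,a\geq1}\lambda_{ja}x^jw^ay^j,\qquad g\in D,\quad\lambda_{ja}\in k.
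\]
Since $x$ acts injectively and $y$ acts surjectively, it is enough to show that if $z$ acts as zero then $z=0$. The element $z$ acts on $t^s$ by the scalar
\[
g(s+1)+\sum_{j\leq s}\phi_j(s),\qquad\text{where}\quad\phi_j(s):=\Big(\prod_{l=0}^{j-2}(s-l)\Big)\sum_{a\geq1}\lambda_{ja}(s-j+1)^{1-a}.
\]
If this scalar always vanishes, then the rational function $g(s+1)+\sum_j\phi_j(s)$ vanishes at all large integers, and so is zero.
\smallbreak
Suppose that some $\lambda_{ja}$ is nonzero, and take $j$ as large as possible. The function $g(s+1)+\sum_{l<j}\phi_l(s)$ is regular at $s=j-1$. Its value there is the scalar by which $z$ acts on $t^{j-1}$, which is zero. So $\phi_j$ is regular and vanishes at $s=j-1$. This contradicts the formula for $\phi_j$, since the product in it does not vanish at $s=j-1$. Hence all the $\lambda_{ja}$ are zero, and then $g=0$.
\end{proof}

\section{Main results}

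\subsection{A counterexample in dimension two}

\begin{thm}
\label{counter}
Over any field of characteristic zero, the Jacobian algebra $J$ is a finitely presented primitive Calabi-Yau algebra of dimension two with $\GK J=3$. It is neither left nor right noetherian. In particular, Question 6.8 of \cite{RR1} has a negative answer.
\end{thm}

\begin{proof}
In view of Propositions \ref{JCY}, \ref{Jgrowth} and \ref{faithful}, it remains to show that $J$ is not noetherian. Put $u=wy$ and $e=1-xu$. Since $ux=1$, the element $e$ is an idempotent with $ue=0=ex$. It is nonzero because it fixes $1\in k[t]$. The elements
\[
e_i:=x^ieu^i,\qquad i\geq0,
\]
are therefore orthogonal idempotents, and they are nonzero because $u^ie_ix^i=e$. So $\bigoplus_iJe_i$ and $\bigoplus_ie_iJ$ are one-sided ideals that are not finitely generated.
\end{proof}

\begin{rem}
The grading used in Proposition \ref{faithful} is neither positive nor locally finite, so there is no conflict with the graded theorem of \cite{RR1}.
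\end{rem}

\subsection{Dimension one}
For the positive results we need one more piece of notation. Let $A$ be twisted Calabi-Yau of dimension $d\geq1$. The \textit{saturation} of a left ideal $I$ is the left ideal $\tilde I\supset I$ with $\tilde I/I=\Gamma(A/I)$. Saturation preserves inclusions, and by Lemma \ref{gamma}(1) and (2) the module $A/\tilde I$ has flat dimension at most $d-1$. If $\tilde I$ is finitely generated then $\tilde I/I$ is finite-dimensional. This gives the following observation.

\begin{lem}
\label{chains}
Let $I_0\subset I_1\subset\cdots$ be left ideals whose saturations are finitely generated and eventually constant. Then the chain itself is eventually constant.
\end{lem}

\begin{proof}
If $\tilde I_j=\tilde I_n$ for all $j\geq n$, then the $I_j/I_n$ lie in the finite-dimensional space $\tilde I_n/I_n$.
\end{proof}

We will also use the standard fact that a homomorphism from a finitely presented module to a flat module factors through a finitely generated free module (see \cite{Lam}, \S4).

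\begin{thm}
\label{dimone}
Let $A$ be a finitely generated twisted Calabi-Yau algebra of dimension one, over any field. Then $A$ is left and right noetherian, and has linear growth.
\end{thm}

\begin{proof}
Let $I$ be a finitely generated left ideal. The module $A/\tilde I$ is flat, so the projection $A/I\rightarrow A/\tilde I$ factors through a finitely generated free module $F$. The map $A/I\rightarrow F$ kills $\tilde I/I$, since $\Gamma F=0$. So the identity of $A/\tilde I$ factors through $F$. Thus $A/\tilde I$ is projective, and $\tilde I$ is a direct summand of $A$.
\smallbreak
The successive quotients in a chain of direct summands of $A$ are finitely generated projective modules, that is, curve modules. By Theorem \ref{length} such a chain has at most $c(A)$ strict inclusions. By Lemma \ref{chains}, every ascending chain of finitely generated left ideals stabilises. So $A$ is left noetherian, and the same argument applies to $A^{\op}$.
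\smallbreak
We turn to growth. Let $1,v_1,\ldots,v_r$ span the generating subspace $V$, and let $\theta$ represent the canonical class of the curve module $A$. Then $A$ is a submodule of $R=R(\theta)$. By Lemma \ref{lift}, right multiplication by $v_j$ extends to a bounded endomorphism $\rho_j$ of $R$. For a subspace $X\subset R$ put
\[
\Phi(X):=X+\rho_1X+\cdots+\rho_rX.
\]
Then $\Phi(VX)=V\Phi(X)$ since the $\rho_j$ are $A$-linear, and $\Phi(V^n)=V^{n+1}$. Choose a minimal lattice $L_0$, and set $L_n=\Phi^n(L_0)$. By repeated use of Lemma \ref{uncross}, every $L_n$ is a minimal lattice.
\smallbreak
By Proposition \ref{generate}, $R$ is the union of the spaces $V^mL_0$. As $L_1/L_0$ is finite-dimensional, there is an $m\geq1$ such that $V^mL_0$ contains both $L_1$ and $1\in A$. Applying $\Phi^n$ to these two containments gives
\[
L_{n+1}\subset V^mL_n\qquad\text{and}\qquad V^n\subset V^mL_n.
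\]
Since $L_n$ is minimal, $VL_n=L_n+X_n$ for a subspace $X_n$ of dimension $c(A)$. It follows that $V^mL_n=L_n+V^{m-1}X_n$, and so
\[
\dim(V^mL_n/L_n)\leq C:=c(A)\dim V^{m-1},
\]
a bound that does not depend on $n$. Hence $\dim(L_n/L_0)\leq Cn$, and
\[
\dim V^n\leq\dim(A\cap L_0)+\dim(V^mL_n/L_0)\leq\dim(A\cap L_0)+C(n+1).
\]
The space $A\cap L_0$ is finite-dimensional because $L_0$ is a lattice, so the growth is at most linear. It is at least linear because $A$ is infinite-dimensional, as $\Gamma A=0$.
\end{proof}

\begin{cor}
\label{classify}
A finitely generated twisted Calabi-Yau algebra of dimension one is a finite product of hereditary orders over finitely generated Dedekind domains of Krull dimension one. If $k$ is algebraically closed, a finitely generated algebra is Calabi-Yau of dimension one if and only if it is Morita equivalent to the coordinate ring of a smooth affine curve, possibly disconnected, with trivial canonical bundle.
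\end{cor}

\begin{proof}
By Proposition \ref{duality} and Theorem \ref{dimone}, the algebra $A$ is hereditary and noetherian on both sides. Any such ring is a finite product of prime rings and an artinian ring \cite{Cha}. A finitely generated algebra of Gelfand-Kirillov dimension one satisfies a polynomial identity \cite{SSW}, so its simple modules are finite-dimensional. As $\Gamma A=0$, no factor of $A$ is artinian. A finitely generated prime algebra of Gelfand-Kirillov dimension one is a finite module over its centre \cite{SW}, and the centre is then finitely generated by the Artin-Tate lemma. The centre of a prime hereditary ring satisfying a polynomial identity is a Dedekind domain \cite{RS}. This proves the first statement.
\smallbreak
Now let $k$ be algebraically closed and let $A$ be Calabi-Yau. We may assume that $A$ is prime, with centre $Z$ the coordinate ring of a smooth affine curve. By Tsen's theorem, $A$ is an order in a matrix algebra over the function field. For non-isomorphic simple modules $S$ and $T$, (\ref{vdb}) gives
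\[
\Ext^1_A(S,T)\cong\Ho^1(A,T\otimes S^*)\cong S^*\otimes_AT\cong\Hom_A(T,S)^*=0.
\]
At a point where a hereditary order is not maximal, its local structure (\cite{Rei}, \S39) provides a nonsplit extension of two non-isomorphic simple modules. So $A$ is a maximal order, and hence is the endomorphism ring of a finitely generated projective $Z$-module (\cite{Rei}, \S21). Finally, the Calabi-Yau property is Morita invariant, and for a smooth affine curve $\Ho^*(Z,Z\otimes Z)$ is the tangent module $\Der_k(Z)$, placed in degree one. This gives both directions of the second statement.
\end{proof}

\subsection{A criterion in dimension two}

\begin{lem}
\label{satproj}
Let $A$ be a twisted Calabi-Yau algebra of dimension two that is left nonsingular and has finite left uniform dimension. Then the saturation of a finitely generated left ideal $I$ is finitely generated and projective.
\end{lem}

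\begin{proof}
Since $A/\tilde I$ has flat dimension at most one, $\tilde I$ is flat. Write $I=A^n/K$, and choose a finitely generated essential submodule $K_0$ of $K$. The composite $A^n/K_0\rightarrow I\rightarrow\tilde I$ factors through a finitely generated free module $F$. By nonsingularity, the map $A^n/K_0\rightarrow F$ kills $K/K_0$. So the inclusion of $I$ in $\tilde I$ factors as
\[
I\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }\tilde I.
\]
For a finite-dimensional module $S$ and $i\leq1$, we have $\Ext^i_A(S,F)\cong\Ho^i(A,F\otimes S^*)=0$ by (\ref{vdb}). So $\alpha$ extends uniquely to each left ideal that contains $I$ with finite codimension. These left ideals form a directed family with union $\tilde I$, and so $\alpha$ extends to a map $\tilde\alpha:\tilde I\rightarrow F$. The endomorphism $\beta\tilde\alpha-\id$ of $\tilde I$ kills $I$, so its image lies in $\Gamma A=0$. Thus $\tilde I$ is a direct summand of $F$.
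\end{proof}

\begin{thm}
\label{dimtwo}
Let $A$ be a finitely generated, left nonsingular, twisted Calabi-Yau algebra of dimension two, over any field. Then $A$ is left noetherian if and only if it has finite left uniform dimension.
\end{thm}

\begin{proof}
A noetherian module has finite uniform dimension. Conversely, suppose that $A$ has finite left uniform dimension. Every left ideal is a direct summand of an essential left ideal, and every essential left ideal contains a finitely generated essential left ideal. So it is enough to show that an ascending chain $I_0\subset I_1\subset\cdots$ of finitely generated essential left ideals stabilises.
\smallbreak
By Lemma \ref{satproj}, each $\tilde I_j$ is finitely generated and projective. So the modules $\tilde I_{j+1}/\tilde I_j$ and $A/\tilde I_j$ have resolutions of length one by finitely generated projective modules. They admit no nonzero maps to $A$, because $\tilde I_j$ is essential and $A$ is nonsingular. They are therefore curve modules. Applying Theorem \ref{length} to $A/\tilde I_0$, we see that at most $c(A/\tilde I_0)$ of the inclusions $\tilde I_j\subset\tilde I_{j+1}$ are strict. Lemma \ref{chains} completes the proof.
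\end{proof}

\begin{cor}
\label{domains}
Let $A$ be a finitely generated twisted Calabi-Yau algebra of dimension two.
\begin{enumerate}
\item If $A$ is semiprime, it is left noetherian if and only if it is left Goldie.
\item If $A$ is a domain, then it is noetherian on both sides or it contains a free algebra on two generators. In particular it is noetherian if it has subexponential growth, and so if it has finite Gelfand-Kirillov dimension.
\end{enumerate}
\end{cor}

\begin{proof}
A left noetherian ring is left Goldie, and a semiprime left Goldie ring is left nonsingular of finite left uniform dimension. This gives (1). By Jategaonkar's lemma (see \cite{Lam}, \S\S9--10), a domain containing no free algebra on two generators is a left and right Ore domain, so it has uniform dimension one on each side. Now (2) follows from Theorem \ref{dimtwo}, applied to $A$ and to $A^{\op}$.
\end{proof}

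\section{Further questions}

\subsection{Smaller counterexamples}
The algebra $J$ has Gelfand-Kirillov dimension three, which is larger than its Calabi-Yau dimension. We have not been able to decide whether this is forced.

\begin{ques}
Is a finitely generated Calabi-Yau algebra of dimension two noetherian if its Gelfand-Kirillov dimension is less than three?
\end{ques}

Our construction also depends on characteristic zero, both for the global dimension of $W$ and for the module of Example \ref{polys}. We do not know a counterexample over a finite field.

\subsection{The remaining hypotheses}
Finite generation enters the positive results through the generating subspace $V$: in Proposition \ref{generate} we need a subspace with $\partial L=0$ to be a submodule. Calabi-Yau algebras need not be finitely generated, as the field $k(x)$ shows, and our positive results say nothing about such algebras. Nonsingularity is used in dimension two to show that saturations are finitely generated, and that their successive quotients are curve modules. We know of no example showing that either hypothesis is needed for the noetherian conclusions of Theorems \ref{dimone} and \ref{dimtwo}.

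\begin{thebibliography}{99}

\bibitem{BSZ} C. Bachoc, O. Serra and G. Z\'emor, \emph{Revisiting Kneser's theorem for field extensions}, Combinatorica \textbf{38} (2018), 759--777.

\bibitem{Bav} V. V. Bavula, \emph{The Jacobian algebras}, J. Pure Appl. Algebra \textbf{213} (2009), 664--685.

\bibitem{Ber} G. M. Bergman, \emph{On groups acting on locally finite graphs}, Ann. of Math. (2) \textbf{88} (1968), 335--340.

\bibitem{BD} G. M. Bergman and W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. \textbf{79} (1978), 293--337.

\bibitem{Cha} A. W. Chatters, \emph{A decomposition theorem for Noetherian hereditary rings}, Bull. London Math. Soc. \textbf{4} (1972), 125--126.

\bibitem{Dun} M. J. Dunwoody, \emph{Cutting up graphs}, Combinatorica \textbf{2} (1982), 15--23.

\bibitem{Efi} A. I. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.

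\bibitem{Ginz} V. Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem{Kel} B. Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M. Van den Bergh, J. Reine Angew. Math. \textbf{654} (2011), 125--180.

\bibitem{Lam} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{Rei} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{RR1} M. L. Reyes and D. Rogalski, \emph{Graded twisted Calabi-Yau algebras are generalized Artin-Schelter regular}, Nagoya Math. J. \textbf{245} (2022), 100--153; arXiv:1807.10249.

\bibitem{RR2} M. L. Reyes and D. Rogalski, \emph{Growth of graded twisted Calabi-Yau algebras}, J. Algebra \textbf{539} (2019), 201--259; arXiv:1808.10538.

\bibitem{Rin} G. S. Rinehart, \emph{Note on the global dimension of a certain ring}, Proc. Amer. Math. Soc. \textbf{13} (1962), 341--346.

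\bibitem{RS} J. C. Robson and L. W. Small, \emph{Hereditary prime P.I. rings are classical hereditary orders}, J. London Math. Soc. (2) \textbf{8} (1974), 499--503.

\bibitem{SSW} L. W. Small, J. T. Stafford and R. B. Warfield, Jr., \emph{Affine algebras of Gelfand-Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem{SW} L. W. Small and R. B. Warfield, Jr., \emph{Prime affine algebras of Gelfand-Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

\bibitem{Str} R. Strebel, \emph{A remark on subgroups of infinite index in Poincar\'e duality groups}, Comment. Math. Helv. \textbf{52} (1977), 317--324.

\bibitem{Tate} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

\bibitem{VdB98} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348; erratum, \textbf{130} (2002), 2809--2810.

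\bibitem{VdB15} M. Van den Bergh, \emph{Calabi-Yau algebras and superpotentials}, Selecta Math. (N.S.) \textbf{21} (2015), 555--603.

\bibitem{Zhang} J. J. Zhang, \emph{Non-Noetherian regular rings of dimension 2}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1645--1653.

\end{thebibliography}

\end{document}
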